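\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{slashed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\nasla}{\slashed{\nabla}}
\newcommand{\lasl}{\slashed{\Delta}}
\newcommand{\Lb}{\ul{L}}
\newcommand{\chib}{\ul{\chi}}
\newcommand{\etab}{\ul{\eta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}

\allowdisplaybreaks

\begin{document}

\title[A Short Proof of the Generalized Representation Formula]{A Short Proof of the Generalized Representation Formula for Systems of Tensor Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shao's Kirchhoff-Sobolev formula for systems of tensor wave equations with first-order terms.
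Along a null cone, the operator splits into a product of two null derivatives and a part tangent to the cross-sections.
The kernel of the formula is an integrating factor for the product, and the error terms come from transposing the tangential part.
By duality, the total error does not depend on the foliation.
The vertex therefore needs to be examined only in the geodesic foliation, where a rescaling reduces it to Minkowski spacetime.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth time-oriented Lorentzian manifold of signature $(-,+,+,+)$, and $D$ is its Levi-Civita connection.
We study systems
\begin{equation}\label{eq.system}
\Box_g \Phi^{(m)}_I + \sum_{c=1}^n P^{(mc)}_{\mu I}{}^K D^\mu \Phi^{(c)}_K = \Psi^{(m)}_I, \qquad 1 \leq m \leq n,
\end{equation}
for smooth tensor fields $\Phi^{(m)}$ of arbitrary ranks $r^{(m)}$, where $I$ and $K$ are multi-indices.
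Shao \cite[Thm.~7]{shao} expressed the value of a solution at a point $p$ through integrals over the regular past null cone of $p$.\footnote{References to \cite{shao}, including the misprints noted in Section \ref{sec.compare}, are to the arXiv version.}
Our purpose is to give a simpler proof of that theorem, assuming only textbook differential geometry.

We use matrix notation.
Let $E = T^{r^{(1)}} M \oplus \dots \oplus T^{r^{(n)}} M$.
The $\Phi^{(m)}$ and the $\Psi^{(m)}$ form sections $\Phi$, $\Psi$ of $E$, and the $P^{(mc)}$ form a $1$-form $P$ with values in $\End E$.
Then \eqref{eq.system} reads
\begin{equation}\label{eq.wave}
\mc{L} \Phi := \Box_g \Phi + P^\mu D_\mu \Phi = \Psi.
\end{equation}
Sections of $E^*$ are written as row vectors.
Thus $A \Phi = \sum_m A^{(m)I} \Phi^{(m)}_I$ and $(A P_\mu)^{(m)I} = \sum_c A^{(c)K} P^{(cm)}_{\mu K}{}^I$.

\subsection{Prior Results}

Extensions of Kirchhoff's formula to variable coefficients go back to Sobolev \cite{sob} and Choquet-Bruhat \cite{cb}.
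Moncrief \cite{mon} obtained a formula supported on the cone from the Hadamard parametrix of \cite{fr}.
Klainerman and Rodnianski \cite{kr} found a covariant formula for $\Box_g \Phi = \Psi$, using an optical function and distributions, and applied it to a breakdown criterion for the vacuum Einstein equations \cite{kr_bdc}.
Shao \cite{shao} allowed the first-order terms needed for the Einstein-Maxwell equations \cite{shao_bdc}, and he gave a derivation that never leaves the cone.
Wang \cite[Sec.~9]{wang} derives a related formula by similar integrations by parts on the cone.

The proof in \cite{shao} is the most direct one we know for \eqref{eq.system}.
It has two parts.
First, six integrations by parts and three uses of a transport equation produce twenty-four terms, which are then regrouped.
Second, the contribution of the vertex is evaluated from a list of asymptotics for the Ricci coefficients of a general foliation \cite[Prop.~6]{shao}.
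The proofs of these asymptotics involve convex geometry and are given elsewhere.

\subsection{The Simplified Derivation}

We replace these two parts as follows.
\begin{itemize}
\item The term-by-term computation is replaced by one operator identity,
\[ \mc{L} = - \mc{D}_4 \mc{D}_3 + (\nasla^a + \etab^a + P^a)(\nasla_a + \etab_a) + V. \]
The transport equation is used once: it makes the first term an exact derivative along the generators.
Transposing the rest replaces $\etab$ by the torsion $\zeta$ and produces all the error terms at once.

\item The asymptotics for general foliations are not needed at all.
The total error is determined by $\mc{L}$ through duality, so it is the same for all foliations.
At the vertex we may then use the affine parameter, and a rescaling leaves only the unit sphere in Minkowski spacetime to be computed.
\end{itemize}

Several ingredients are due to others.
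The transport equation, the null frame decomposition of $\Box_g$, and the plan of working on the cone come from \cite{kr, shao}.
Writing wave operators as products of weighted first-order operators is familiar from the Geroch-Held-Penrose calculus \cite{ghp}; see for instance \cite[App.~B]{ara}.
For the scalar equation with $P = 0$, Aretakis \cite{are_glue} described the evolution of a transversal flux along a null hypersurface by a tangential elliptic operator; see also \cite{cons}.
In \cite{are_ell} he proved that this operator is covariant under changes of foliation, by computing how each Ricci coefficient transforms.
Lemma \ref{lem.indep} below is a version of his result for systems, proved without such computations.
Rescaling normal coordinates is a standard device.
Our contribution is to combine these ideas into a short proof of Shao's theorem.

\subsection{The Main Result}

In outline, we prove the following.
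Theorem \ref{thm.main} gives the explicit form of each term.

\begin{theorem}\label{thm.pre}
Let $p \in M$ and $J \in E_p^*$.
There are sections $A$ and $\mc{W}$ of $E^*$ along the regular past null cone of $p$, independent of any foliation, with the following property.
If $\Phi$ solves \eqref{eq.wave}, and $\mc{K}$ is the part of the cone between $p$ and a cross-section $\mc{S}$, then
\[ 4 \pi J \Phi(p) = - \int_{\mc{K}} A \Psi + \int_{\mc{K}} \mc{W} \Phi + (\text{an integral over } \mc{S} \text{ of } \Phi \text{ and } D\Phi). \]
\end{theorem}

The last section treats general vector bundles.

\section{Geometry of Regular Null Cones}

Fix $p \in M$ and a future unit timelike vector $\mf{t} \in T_p M$.
Identify $T_p M$ with $\mathbb{R}^{1+3}$ by an orthonormal basis whose first element is $\mf{t}$.

\subsection{Null Generators and Foliations}

The \emph{null generators} are the geodesics $s \mapsto \exp_p(s(-1,\omega))$, where $\omega \in \Sph^2$.
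Take an open star-shaped neighborhood of the origin in the past null cone of $T_p M$, remove the origin, and assume that $\exp_p$ embeds the resulting set.
The image $\mc{N}$ is the \emph{regular past null cone}.
We use $(s,\omega)$ as coordinates on $\mc{N}$ and put $L = \partial_s$.
Then $D_L L = 0$, and $L$ is orthogonal to $\mc{N}$ by the Gauss lemma.

A \emph{cross-section} is a graph $\{ s = h(\omega) \} \subset \mc{N}$ of a smooth positive function on $\Sph^2$.
A \emph{slab} is a region $\{ h_0 \leq s \leq h_1 \}$ between two cross-sections with $h_0 < h_1$.
A \emph{foliation} of a slab is a smooth function $f$ on it that satisfies $Lf > 0$ and is constant on each boundary component.
Its \emph{leaves} $\mc{S}_v = \{ f = v \}$ are cross-sections, and its \emph{null lapse} is $\vartheta = (Lf)^{-1}$.
Every slab has a foliation, for example $(s - h_0)/(h_1 - h_0)$.

A \emph{foliating function} of the whole cone is an $f \in C^\infty(\mc{N})$ with $Lf > 0$ such that, for some constant $\vartheta_0 > 0$,
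\[ f \to 0, \qquad \vartheta \to \vartheta_0 \qquad \text{as } s \searrow 0 \text{ along each generator.} \]
(In \cite{shao}, $L \vartheta$ must also have a finite limit. We do not need this.)
Let $\mf{i}(p)$ be the supremum of the values that $f$ attains on every generator, and let $\mc{N}(v) = \{ f < v \}$.
Then $f$ foliates the slab $\{ v_1 \leq f \leq v_2 \}$ whenever $0 < v_1 < v_2 < \mf{i}(p)$.

\subsection{Null Frames and Ricci Coefficients}

Given a foliation, let $\Lb$ be the null normal to the leaves with $g(L,\Lb) = -2$, and let $e_1, e_2$ be a local orthonormal frame tangent to the leaves.
The indices $a, b$ run over $1, 2$ and are called \emph{horizontal}.
The indices $3$ and $4$ stand for $\Lb$ and $L$.
The operator $\nasla$ acts as the Levi-Civita connection of the leaves on horizontal indices, and as $D$ on $E$ and $E^*$.
We write $\lasl = \nasla^a \nasla_a$.

The Ricci coefficients are
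\begin{align*}
\chi_{ab} &= g(D_a L, e_b), & \chib_{ab} &= g(D_a \Lb, e_b), \\
\zeta_a &= \tfrac12 g(D_a L, \Lb), & \etab_a &= \tfrac12 g(D_L \Lb, e_a).
\end{align*}
Hats denote the trace-free parts of the symmetric tensors $\chi$ and $\chib$.
By rotating $e_1, e_2$ along the generators, we arrange that $D_L e_a$ has no horizontal part.
Differentiating the inner products of the frame then gives
\begin{equation}\label{eq.frame}
\begin{gathered}
D_a e_b = \nasla_a e_b + \tfrac12 \chib_{ab} L + \tfrac12 \chi_{ab} \Lb, \qquad D_L e_a = \etab_a L, \qquad D_L \Lb = 2 \etab^a e_a, \\
D_a L = \chi_a{}^b e_b - \zeta_a L, \qquad D_a \Lb = \chib_a{}^b e_b + \zeta_a \Lb.
\end{gathered}
\end{equation}

Our curvature conventions are $R(X,Y) = [D_X, D_Y] - D_{[X,Y]}$, $\Ric(X,Y) = \tr (Z \mapsto R(Z,X)Y)$, and $R_{4343} = g(R(L,\Lb)\Lb, L)$.
The \emph{mass aspect function} is
\begin{equation}\label{eq.mu}
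\mu = \nasla^a \zeta_a + |\zeta|^2 + \mu_0, \qquad \mu_0 = - \tfrac12 \hat{\chi}^{ab} \hat{\chib}_{ab} + \tfrac14 R_{4343} - \tfrac12 \Ric_{43}.
\end{equation}

We need two of the standard null structure equations (cf.\ \cite{ck}).
Both follow from one commutator.

\begin{lemma}\label{lem.structure}
For any foliation,
\begin{align}
\label{eq.torsion} \zeta + \etab &= \nasla \log \vartheta, \\
\label{eq.trchib} \tfrac12 L (\tr \chib) + \tfrac14 \tr \chi \tr \chib &= \nasla^a \etab_a + |\etab|^2 + \mu_0.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq.frame}, $[L, e_a] = (\zeta_a + \etab_a) L - \chi_a{}^b e_b$.
Applying this to $f$ gives \eqref{eq.torsion}.
Next, summing over $a$,
\begin{align*}
L (\tr \chib) &= g\big( R(L,e_a) \Lb + D_a D_L \Lb + D_{[L,e_a]} \Lb, \, e_a \big) + g(D_a \Lb, D_L e_a) \\
&= g(R(L,e_a)\Lb, e_a) + 2 \nasla^a \etab_a + 2 (\zeta + \etab) \cdot \etab - \chi \cdot \chib - 2 \zeta \cdot \etab.
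\end{align*}
The curvature term equals $\frac12 R_{4343} - \Ric_{43}$, by the definition of $\Ric$.
Since $\chi \cdot \chib = \hat{\chi} \cdot \hat{\chib} + \frac12 \tr \chi \tr \chib$, we obtain \eqref{eq.trchib}.
\end{proof}

\subsection{Integration}

Adding multiples of $L$ to tangent vectors of $\mc{N}$ changes neither their inner products nor the form $g(D_X L, Y)$.
Hence every cross-section has area element $\rho \, d\omega$, for a single function $\rho$ on $\mc{N}$.
The identity $L g(\partial_i, \partial_j) = 2 g(D_{\partial_i} L, \partial_j)$ for angular coordinate fields gives $L \rho = (\tr \chi) \rho$.
In particular, $\tr \chi$ does not depend on the foliation.

Integrals over regions of $\mc{N}$ are taken with respect to $\rho \, ds \, d\omega$, which also does not depend on the foliation.
Since $ds = \vartheta \, df$ along the generators, they can be computed as $\int \big( \int_{\mc{S}_v} \vartheta \phi \big) dv$.

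Let $\mc{K}$ be a slab with boundary components $\mc{S}$ and $\mc{S}'$, where $\mc{S}$ is the one nearer to $p$.
Integrating $\partial_s (\rho \phi)$ along the generators gives
\begin{equation}\label{eq.ftc}
\int_{\mc{K}} (L + \tr \chi) \phi = \int_{\mc{S}'} \phi - \int_{\mc{S}} \phi.
\end{equation}
On a leaf, \eqref{eq.torsion} and the divergence theorem applied to $\vartheta Y U$ give
\begin{equation}\label{eq.transpose}
\int_{\mc{S}_v} \vartheta \, Y \, (\nasla_a + \etab_a) U = - \int_{\mc{S}_v} \vartheta \, \big[ (\nasla_a + \zeta_a) Y \big] \, U.
\end{equation}
Here $Y$ has values in $E^*$, $U$ has values in $E$, and one of them carries a horizontal index that is contracted with $a$.

\section{The Main Theorem Statement}\label{sec.statement}

Fix a foliating function $f$ and an element $J \in E_p^*$.
The kernel of the formula is the section $A$ of $E^*$ along $\mc{N}$ that satisfies
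\begin{equation}\label{eq.transport}
D_L A = - \tfrac12 (\tr \chi) A + \tfrac12 A P_4, \qquad f A \to J \quad \text{along each generator.}
\end{equation}
This is the transport system of \cite{shao}, where it is also written in terms of $B = fA$.

Let us check that \eqref{eq.transport} has a unique solution.
In normal coordinates, the sphere on which $s$ is constant has metric $s^2 g_{ij}(s(-1,\omega)) \, d\omega^i d\omega^j$.
So $s^{-2} \rho$ is positive and smooth in $(s,\omega)$ up to $s = 0$, and therefore $\tr \chi - 2/s = L \log (s^{-2} \rho)$ is smooth up to $s = 0$.
Also $s/f \to \vartheta_0$, by l'H\^opital's rule.
Thus \eqref{eq.transport} is equivalent to the regular linear ODE
\begin{equation}\label{eq.ode}
D_L (sA) = \tfrac12 (sA) \big( P_4 - \tr \chi + 2/s \big), \qquad sA|_{s=0} = \vartheta_0 J.
\end{equation}
It has a unique solution, and $sA$ is smooth in $(s,\omega)$ up to $s = 0$.

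The remaining coefficients are $\mc{R}_{43} \Phi = D^2_{43} \Phi - D^2_{34} \Phi$, which is the curvature of $E$ evaluated on $(L, \Lb)$, and
\begin{equation}\label{eq.nu}
\begin{aligned}
\nu &= - \nasla^a P_a - \zeta^a P_a + \nu_0, \\
\nu_0 &= \tfrac12 (D_L P)(\Lb) + \tfrac14 (\tr \chib) P_4 + \tfrac14 (\tr \chi) P_3 + \tfrac14 P_4 P_3.
\end{aligned}
\end{equation}

\subsection{The Main Theorem}

\begin{theorem}\label{thm.main}
Let $\Phi$ solve \eqref{eq.wave}, let $f$ be any foliating function of $\mc{N}$, let $A$ solve \eqref{eq.transport}, and let $0 < v_0 < \mf{i}(p)$.
Then
\begin{equation}\label{eq.main}
4 \pi \vartheta_0 \, J \Phi(p) = \mf{F} + \mf{E}^1 + \mf{E}^2 + \mf{I}(\mc{S}_{v_0}),
\end{equation}
where
\begin{align}
\notag \mf{F} &= - \int_{\mc{N}(v_0)} A \Psi, \\
\label{eq.E1} \mf{E}^1 &= \int_{\mc{N}(v_0)} \big[ - \nasla^a A \, \nasla_a \Phi + (\zeta^a - \etab^a) (\nasla_a A) \Phi \big], \\
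\label{eq.E2} \mf{E}^2 &= \int_{\mc{N}(v_0)} \big[ \mu A \Phi + \tfrac12 A \mc{R}_{43} \Phi - (\nasla^a A) P_a \Phi + A \nu \Phi \big], \\
\label{eq.I} \mf{I}(\mc{S}) &= - \int_{\mc{S}} \big[ \tfrac12 (\tr \chib) A \Phi + A D_3 \Phi + \tfrac12 A P_3 \Phi \big].
\end{align}
The term $\mf{E}^1$ may be replaced by
\begin{equation}\label{eq.E1alt}
\mf{E}^1 = \int_{\mc{N}(v_0)} \big( \lasl A + 2 \zeta^a \nasla_a A \big) \Phi.
\end{equation}

Integrals over $\mc{N}(v_0)$ are limits, as $\epsilon \searrow 0$, of integrals over $\{ \epsilon < f < v_0 \}$.
The limits defining $\mf{F}$ and the sum $\mf{E}^1 + \mf{E}^2$ always exist.
If $f$ is smooth in $(s,\omega)$ up to $s = 0$, then each term converges absolutely on its own.
Finally, \eqref{eq.main} holds for $v_0 = \mf{i}(p)$ if its right-hand side is read as the limit $v_0 \nearrow \mf{i}(p)$.
\end{theorem}

The affine parameter and the foliating functions induced by smooth time functions are smooth up to $s = 0$.
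For every other $f$, formula \eqref{eq.main} holds term by term whenever its terms exist.
The limit at $v_0 = \mf{i}(p)$ is needed because that level set is not a cross-section of $\mc{N}$, and may be empty.

\subsection{Comparison with the Original Statement}\label{sec.compare}

In components, Theorem \ref{thm.main} is \cite[Thm.~7]{shao}, with misprints corrected and the meaning of the integrals made explicit.
The following two remarks explain these points and are not used in the proof.

\begin{remark}
The definition of $\nu$ printed in \cite{shao} has $+ \zeta^a P_a$ and $\frac12 P_4 P_3$, whereas \eqref{eq.nu} has $- \zeta^a P_a$ and $\frac14 P_4 P_3$.
The proof in \cite{shao} itself produces the values in \eqref{eq.nu}; see the terms $\mf{C}^4_\epsilon + \mf{C}^6_\epsilon$ and $\mf{P}^5_\epsilon$ there.
The correction is necessary.
If both versions held for all $\Phi$, then $A (2 \zeta^a P_a + \frac14 P_4 P_3)$ would vanish identically.
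This fails for the scalar equation in Minkowski spacetime with $P = dt$, $f = s$ and $J = 1$.
We have also corrected a mismatched index in the term $(\nasla^a A) P_a \Phi$.
\end{remark}

\begin{remark}
The hypotheses of \cite{shao} do not control angular derivatives of $f$, and $\mf{E}^1$ alone can diverge under them.
In Minkowski spacetime, take $P = 0$, $\Phi = 1$, $A = 1/s$, and leaves $s = h(v,\omega)$, where
\[ h = v + \sum_{j \geq j_0} 16^{-j} \beta(2^j v) \sin (16^j \omega^1), \qquad 0 \neq \beta \in C_c^\infty(1,2), \]
and $j_0$ is large.
Then $\vartheta = \partial_v h \to 1$, $L \vartheta \to 0$, and $\zeta = \nasla \log s$.
By \eqref{eq.torsion}, the truncation of \eqref{eq.E1} equals
\[ \int_\epsilon^{v_0} \int_{\Sph^2} \Big[ \tfrac12 \partial_v \big( h^{-2} |d_\omega h|^2 \big) - h^{-3} |d_\omega h|^2 \, \partial_v h \Big] d\omega \, dv, \]
which tends to $-\infty$.
In this generality, the error terms must therefore be added before the limit is taken.
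\end{remark}

\section{Proof of the Main Theorem}\label{sec.proof}

The section $A$ is fixed from now on, while the foliation is allowed to vary.
In Lemmas \ref{lem.factor}--\ref{lem.vertex}, $\Phi$ is an arbitrary smooth section of $E$.

\subsection{Factorization of the Differential Operator}

Given a foliation, define
\[ \mc{D}_4 = D_L + \tfrac12 (\tr \chi + P_4), \quad \mc{D}_3 = D_{\Lb} + \tfrac12 (\tr \chib + P_3), \quad V = \mu_0 + \nu_0 + \tfrac12 \mc{R}_{43}. \]
Since $\mc{D}_4$ is tangent to $\mc{N}$, the product $\mc{D}_4 \mc{D}_3$ is defined along $\mc{N}$.

\begin{lemma}\label{lem.factor}
Along $\mc{N}$,
\begin{equation}\label{eq.factor}
\mc{L} \Phi = - \mc{D}_4 \mc{D}_3 \Phi + (\nasla^a + \etab^a + P^a)(\nasla_a + \etab_a) \Phi + V \Phi.
\end{equation}
\end{lemma}

\begin{proof}
In the null frame,
\[ \Box_g = \delta^{ab} D^2_{ab} - D^2_{43} + \tfrac12 \mc{R}_{43}, \qquad P^\mu D_\mu = P^a \nasla_a - \tfrac12 P_3 D_L - \tfrac12 P_4 D_{\Lb}. \]
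By \eqref{eq.frame}, we have $\delta^{ab} D^2_{ab} = \lasl - \frac12 (\tr \chib) D_L - \frac12 (\tr \chi) D_{\Lb}$ and $D^2_{43} = D_L D_{\Lb} - 2 \etab^a \nasla_a$.
Hence
\begin{align*}
\mc{L} &= \lasl + (2 \etab^a + P^a) \nasla_a + \tfrac12 \mc{R}_{43} \\
&\qquad - \big[ D_L D_{\Lb} + \tfrac12 (\tr \chib + P_3) D_L + \tfrac12 (\tr \chi + P_4) D_{\Lb} \big].
\end{align*}
The bracket equals $\mc{D}_4 \mc{D}_3 - Z$, where $Z$ is multiplication by
\[ \tfrac12 D_L (\tr \chib + P_3) + \tfrac14 (\tr \chi + P_4)(\tr \chib + P_3) = \nasla^a \etab_a + |\etab|^2 + \etab^a P_a + \mu_0 + \nu_0. \]
Here we used \eqref{eq.trchib} and $D_L (P_3) = (D_L P)(\Lb) + 2 \etab^a P_a$.
The first three terms on the right complete $\lasl + (2 \etab^a + P^a) \nasla_a$ to the horizontal product in \eqref{eq.factor}.
\end{proof}

\subsection{Integration over a Slab}

The integral \eqref{eq.I} is $\mf{I}(\mc{S}) = - \int_{\mc{S}} A \mc{D}_3 \Phi$.
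It involves no foliation, because $\mc{S}$ and $L$ determine $\Lb$ and $\tr \chib$ on $\mc{S}$.
Define
\begin{equation}\label{eq.W}
\begin{aligned}
\mc{W} &= (\nasla^a + \zeta^a) \big[ (\nasla_a + \zeta_a) A - A P_a \big] + A V \\
&= \lasl A + 2 \zeta^a \nasla_a A - (\nasla^a A) P_a + A \big( \mu + \nu + \tfrac12 \mc{R}_{43} \big).
\end{aligned}
\end{equation}
The second line follows from the Leibniz rule, \eqref{eq.mu} and \eqref{eq.nu}.
Thus $\mc{W} \Phi$ is the sum of the integrands in \eqref{eq.E2} and \eqref{eq.E1alt}.

\begin{lemma}\label{lem.slab}
Let $\mc{K}$ be a foliated slab with boundary components $\mc{S}$ and $\mc{S}'$, where $\mc{S}$ is the one nearer to $p$.
Then
\begin{equation}\label{eq.slab}
\mf{I}(\mc{S}) = \mf{I}(\mc{S}') + \int_{\mc{K}} \big( \mc{W} \Phi - A \, \mc{L} \Phi \big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{eq.factor} by $A$ and integrate over $\mc{K}$.
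The transport equation \eqref{eq.transport} says that $A \, \mc{D}_4 U = (L + \tr \chi)(A U)$ for every section $U$ of $E$ along $\mc{K}$.
So by \eqref{eq.ftc}, the term $- \mc{D}_4 \mc{D}_3 \Phi$ contributes $\mf{I}(\mc{S}') - \mf{I}(\mc{S})$.
Applying \eqref{eq.transpose} twice on each leaf shows that the other terms contribute $\int_{\mc{K}} \mc{W} \Phi$.
\end{proof}

\subsection{The Error Terms}

The individual terms of \eqref{eq.W} depend on the foliation, but their sum does not.

\begin{lemma}\label{lem.indep}
If $q$ is interior to two foliated slabs, then the corresponding sections $\mc{W}$ and $\mc{W}'$ agree at $q$.
\end{lemma}

\begin{proof}
Choose a neighborhood of $q$ in $M$ whose intersection with $\mc{N}$ is interior to both slabs.
If $\Phi$ is supported in this neighborhood, then the boundary terms in \eqref{eq.slab} vanish, so
\[ \int_{\mc{N}} \mc{W} \Phi = \int_{\mc{N}} A \, \mc{L} \Phi = \int_{\mc{N}} \mc{W}' \Phi. \]
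Since $\Phi$ is otherwise arbitrary, $\mc{W} = \mc{W}'$ near $q$.
\end{proof}

We may therefore speak of a single section $\mc{W}$.
As every slab has a foliation, \eqref{eq.slab} holds with this $\mc{W}$ for every slab.

\subsection{The Vertex Limit}

\begin{lemma}\label{lem.vertex}
We have $\mc{W} = O(s^{-2})$ uniformly in $\omega$ as $s \searrow 0$, and
\[ \lim_{\delta \searrow 0} \mf{I}(\{ s = \delta \}) = 4 \pi \vartheta_0 \, J \Phi(p). \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem.indep}, we may compute $\mc{W}$ near $p$ using the foliation by $s$.
Use normal coordinates $x$ at $p$, and trivialize $E$ near $p$, so that its connection is $d + \Gamma$.
On a fixed ball containing $\{ s \leq 2 \}$, and for small $\delta > 0$, define
\begin{gather*}
g^\delta_{\alpha\beta}(x) = g_{\alpha\beta}(\delta x), \qquad \Gamma^\delta_\alpha(x) = \delta \, \Gamma_\alpha(\delta x), \qquad P^\delta_\alpha(x) = \delta \, P_\alpha(\delta x), \\
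\Phi^\delta(x) = \Phi(\delta x), \qquad A^\delta(s,\omega) = \delta \, A(\delta s, \omega).
\end{gather*}
These are the pullbacks of our data under $x \mapsto \delta x$, with the metric multiplied by $\delta^{-2}$ and $A$ multiplied by $\delta$.
All the metrics $g^\delta$ have the same cone $x = s(-1,\omega)$, the same $s$, and the same $L$.

Let $\mc{W}^\delta$ and $\mf{I}^\delta$ be given by \eqref{eq.W} and \eqref{eq.I} for the rescaled data.
The rescaling multiplies each frame derivative, Ricci coefficient and component of $P$ by $\delta$.
It multiplies curvature components by $\delta^2$ and areas by $\delta^{-2}$.
Hence
\begin{equation}\label{eq.scale}
\mc{W}^\delta(1,\omega) = \delta^3 \, \mc{W}(\delta,\omega), \qquad \mf{I}^\delta(\{ s = 1 \}) = \mf{I}(\{ s = \delta \}).
\end{equation}

The rescaled data extend smoothly to $\delta = 0$; for $A^\delta$, this follows from \eqref{eq.ode}.
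The left-hand sides of \eqref{eq.scale} are therefore smooth up to $\delta = 0$.
At $\delta = 0$ the metric is Minkowskian, $\Gamma^0 = 0$, $P^0 = 0$, $\Phi^0 \equiv \Phi(p)$, and $A^0 = \vartheta_0 J / s$.
The leaf $\{ s = 1 \}$ is then the unit sphere, with $L = - \partial_t + \partial_r$ and $\Lb = - \partial_t - \partial_r$.
On it, $\nasla A^0$, $\zeta$ and $\hat{\chi}$ vanish, and $\tr \chib = -2$.
Consequently,
\[ \mc{W}^0 = 0, \qquad \mf{I}^0(\{ s = 1 \}) = 4 \pi \vartheta_0 \, J \Phi(p). \]
Thus $\mc{W}^\delta(1,\omega) = O(\delta)$ uniformly in $\omega$, and both claims follow from \eqref{eq.scale}.
\end{proof}

\subsection{Completion of the Proof}

We have $\rho = O(s^2)$, $A = O(s^{-1})$ and $\mc{W} = O(s^{-2})$, so $A \Psi$ and $\mc{W} \Phi$ are integrable near the vertex.
Apply \eqref{eq.slab} to the slab between $\{ s = \delta \}$ and any cross-section $\mc{S}$, and let $\delta \searrow 0$.
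Writing $\mc{K}$ for the region between $p$ and $\mc{S}$, Lemma \ref{lem.vertex} gives
\[ 4 \pi \vartheta_0 \, J \Phi(p) = - \int_{\mc{K}} A \Psi + \int_{\mc{K}} \mc{W} \Phi + \mf{I}(\mc{S}). \]
With $\vartheta_0 = 1$, this is Theorem \ref{thm.pre}.

Now take $\mc{S} = \mc{S}_{v_0}$, and evaluate $\mc{W}$ from \eqref{eq.W} using the foliation $f$.
By dominated convergence, the integrals over $\mc{K} = \mc{N}(v_0)$ are the limits of those over $\{ \epsilon < f < v_0 \}$.
This proves \eqref{eq.main}, with $\mf{E}^1$ in the form \eqref{eq.E1alt}.
Formula \eqref{eq.transpose}, with $Y = \nasla^a A$ and $U = \Phi$, shows that the integrands of \eqref{eq.E1} and \eqref{eq.E1alt}, multiplied by $\vartheta$, have the same integral over each leaf.
So the two forms of $\mf{E}^1$ agree for every $\epsilon$.
The right-hand side of \eqref{eq.main} is constant in $v_0$, which gives the case $v_0 = \mf{i}(p)$.

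Finally, suppose $f$ is smooth up to $s = 0$.
Then $f^\delta(s,\omega) = \delta^{-1} f(\delta s, \omega)$ is smooth up to $\delta = 0$, with $f^0 = s / \vartheta_0$, so the rescaling in Lemma \ref{lem.vertex} applies to the foliation $f$ as well.
Each summand in the integrands of \eqref{eq.E1}, \eqref{eq.E2} and \eqref{eq.E1alt} scales by $\delta^3$ and vanishes at $\delta = 0$.
Each is therefore $O(s^{-2})$, and hence integrable.
Theorem \ref{thm.main} is proved. \qed

\section{Generalization to Vector Bundles}

Sections \ref{sec.statement} and \ref{sec.proof} used only that $E$ is a vector bundle with a connection, and that $E^*$ carries the dual connection.
The same proof thus gives the following.

\begin{theorem}\label{thm.bundle}
Let $E$ be any vector bundle over $M$ with a connection $D$, and let $P$ be a $1$-form with values in $\End E$.
Then Theorem \ref{thm.main} holds for \eqref{eq.wave}, with $\Box_g = g^{\alpha\beta} D^2_{\alpha\beta}$ and with $\mc{R}$ the curvature of $E$.
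\end{theorem}

No bundle metric is required.
When $E$ has a metric compatible with $D$, identifying $E^*$ with $E$ gives the extension in \cite[Thm.~11]{shao}, with $\nu$ as in \eqref{eq.nu} and with the signs of the tensorial formulas \eqref{eq.E1} and \eqref{eq.E2}.
Setting $P = 0$ then gives the gauge covariant formula of \cite[Thm.~4.1]{kr}.

\end{document}
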